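\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\H{\mathcal{H}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Integrability and Uniform $L^p$ Estimates\\ for the Stokes System in Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the integrability of steady Stokes flows in perforated domains when nothing is assumed about the arrangement of the holes. For $d\ge 3$ the energy estimate places the velocity in $L^{2d/(d-2)}$. We prove that this exponent is optimal, even if the force is smooth and compactly supported and the holes are disjoint balls that accumulate at one point. For $d\ge4$ there is no improvement in the Orlicz scale either. As a consequence we find all $L^p$ and $W^{1,p}$ estimates that are uniform with respect to the holes. The proof constructs obstacles that focus the energy of a uniform flow into a single small jet.

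\medskip
\noindent{\it MR (2020) Subject Classification}: 35Q35; 35B27; 76D07.
\end{abstract}

\section{Introduction}

We consider the Stokes system with the no-slip condition,
\begin{equation}\label{St}
-\Delta u+\nabla\pi=F+\dv f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in a bounded domain $\Omega\subset\R^d$, $d\ge3$, with many holes. A solution is an element of
$V(\Omega)=\{v\in H^1_0(\Omega;\R^d):\dv v=0\}$ that satisfies the equation against all test fields in $V(\Omega)$. It is extended by zero outside $\Omega$. We ask for which $p$ the estimates
\begin{align}
\|\nabla u\|_{L^p}&\le A_p\|f\|_{L^p}+B_p\|F\|_{L^p},\label{AB}\\
\|u\|_{L^p}&\le C_p\|f\|_{L^p}+D_p\|F\|_{L^p}\label{CD}
\end{align}
hold with constants independent of the holes. Put $\beta=\frac{d-2}{2}$ and $p_*=\frac{2d}{d-2}$. In every domain the energy method gives
\begin{equation}\label{energy}
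\|u\|_{L^{p_*}}+\|\nabla u\|_{L^2}\le C(d)\big\{\|f\|_{L^2}+\|F\|_{L^{p_*'}}\big\}.
\end{equation}

For Laplace's equation much more is true. Testing with $|u|^{p-2}u$ gives \eqref{CD} for all $2\le p<\infty$ in every subdomain of a ball. A sharp form of this bound \cite{Shen-U} underlies the $W^{1,p}$ theory of Shen and Wallace \cite{SW} and of Righi and Shen \cite{RS}. For the Stokes system this test function is not admissible, and there is no maximum principle. Uniform estimates for all $1<p<\infty$ are known for periodic holes \cite{Masmoudi,Shen-D}. Our main theorem shows that for general holes the exponent in \eqref{energy} cannot be raised at all.

\begin{thm}\label{T1}
Let $\Omega_0$ be a bounded domain in $\R^d$, $d\ge3$. Let $u_0$ solve \eqref{St} in $\Omega_0$ with $f=0$ and $F\in L^2(\Omega_0;\R^d)$. Let $G\subset\Omega_0$ be an open set in which $F=0$ and $u_0\not\equiv0$. Then there are disjoint closed balls $T_j\subset G$, shrinking to a point $x_\infty\in G$, such that the solution $u$ with the same force in $\Omega=\Omega_0\setminus(\{x_\infty\}\cup\bigcup_jT_j)$ satisfies
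\begin{equation}\label{m1}
u\notin L^p(\Omega)\quad\text{for every }p>p_*.
\end{equation}
If $d\ge4$ and $\Theta\ge0$ is nondecreasing with $t^{-p_*}\Theta(t)\to\infty$ as $t\to\infty$, then the balls may be chosen so that
\begin{equation}\label{m2}
\int_\Omega\Theta(|u|)\,dx=\infty.
\end{equation}
\end{thm}

For example, take $\Omega_0=B(0,1)$, $G=\{\frac12<|x|<1\}$ and any $F\in C_0^\infty(B(0,\frac12);\R^d)$ with $\int F\ne0$. If $u_0$ vanished in $G$, the pressure would be constant there, and integrating the equation would give $\int F=0$. Thus in three dimensions a smooth force, supported away from the boundary, can produce a velocity that lies in $L^6$ and in no higher Lebesgue space.

The second theorem answers the question about \eqref{AB}--\eqref{CD}.

\begin{thm}\label{T2}
Let $d\ge3$ and $1<p<\infty$. Let $A_p,B_p,C_p,D_p\in[0,\infty]$ be the best constants in \eqref{AB}--\eqref{CD}, for bounded data, over all domains obtained from $B(0,1)$ by removing finitely many disjoint closed balls contained in it. Then
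\[
\begin{aligned}
&A_p<\infty\iff p=2, &\qquad& B_p<\infty\iff p_*'\le p\le2,\\
&C_p<\infty\iff 2\le p\le p_*, && D_p<\infty\iff p_*'\le p\le p_*.
\end{aligned}
\]
\end{thm}

Both theorems come from a result on exterior flows. Fix a unit vector $e$, and let $u_K$ be the Stokes flow that vanishes on an obstacle $K\subset B(0,1)$ and tends to $e$ at infinity. Its harmonic analogue is bounded by $1$. For $u_K$ the energy estimate gives only $|u_K(x)|\le 1+C\,\mathrm{dist}(x,K)^{-\beta}$. This bound turns out to be sharp.

\begin{thm}\label{T3}
Let $d\ge3$ and $\delta>0$. There are arbitrarily small $a>0$ for which one can find a finite union $K\subset B(0,1)$ of disjoint closed balls, and a ball $B(x_*,a)\subset B(0,1)\setminus K$, such that
\begin{equation}\label{m3}
|u_K(x_*)|\ge a^{-\beta+\delta}.
\end{equation}
If $d\ge4$, the right-hand side may be replaced by $c\,a^{-\beta}$, where $c>0$ depends only on $d$.
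\end{thm}

The set $K$ is a periodic array of identical balls from which some balls have been omitted. We do not decide whether \eqref{m2} holds for $d=3$, and we do not treat $d=2$, where the energy estimate already gives every finite $p$.

Regularity without hypotheses on the boundary has been studied systematically by Maz'ya; see the survey \cite{Mazya-S} and the problems in \cite{Mazya-P}. In three dimensions there are positive results in arbitrary domains for the bilaplacian \cite{MM} and for the Lam\'e system in a bounded range of elastic constants \cite{LM}. For the Stokes system, pointwise bounds are available under geometric assumptions, for instance in three-dimensional Lipschitz domains \cite{Shen-95}; see also \cite{CL}. For polyharmonic operators, Li \cite{Li} recently obtained unbounded solutions by removing smaller and smaller copies of a finite union of balls. Our passage from Theorem \ref{T3} to Theorem \ref{T1} is an iteration of the same type. Unboundedness alone would leave room for a gain of integrability, however. The point of Theorems \ref{T1}--\ref{T3} is that they reach the energy threshold.

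The construction rests on the principle of the Pitot tube. Place about $r^{2-d}$ spheres of radius $r$ in the flow. This is the critical number of \cite{Allaire}, so the spheres still see a velocity of order one. The stagnation pressure on each of them is of order $1/r$. Drill a small window at each stagnation point, and connect all windows by pipes to one outlet of radius $a$. The resistances of the windows and of the outlet match when $a^d\approx r^2$. The speed at the outlet is then of order $a/r\approx a^{-\beta}$.

The difficulty is that the pipes are obstacles themselves. They must be wide enough to carry the flux and thin enough not to screen the spheres. A branching tree meets both requirements. For $d\ge4$ its capacity is small. For $d=3$ it does slow the flow, but only by a fixed factor in each generation, while the ratio of scales between generations is at our disposal.

Section \ref{S2} collects some tools. In Section \ref{S3} we build a solid tree, and in Section \ref{S4} we attach the spheres. In Section \ref{S5} the tree is hollowed out and Theorem \ref{T3} is proved. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S6}.

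\section{Preliminaries}\label{S2}

We write $x=(x',x_d)$, $Q=(-1,1)^d$, $Q(x,r)=x+rQ$, and
\[
Z_\tau=\{x:\max_{j<d}|x_j|\le\tau\},\qquad L=\{0\}\times[-1,1].
\]
The norm of $L^2(\R^d)$ is $\|\cdot\|$, and $v_Y$ is the mean of $v$ over $Y$. Constants $C,c$ without further indication depend only on $d$.

Let $\H$ be the space of solenoidal fields $v\in L^{p_*}(\R^d;\R^d)$ with $\nabla v\in L^2$. For a bounded measurable set $K$, let $\H(K)$ consist of those which vanish a.e.\ on $K$. A field in $e+\H$ that vanishes a.e.\ on $K$ is called \emph{admissible} for $K$. We define $u_K$ as the admissible field with least $\|\nabla v\|$. Thus
\begin{equation}\label{orth}
\int\nabla u_K:\nabla\phi=0\quad\text{for }\phi\in\H(K).
\end{equation}
If $K\subset K'$ and $v$ is admissible for $K'$, then \eqref{orth} and the minimality of $u_{K'}$ give
\begin{equation}\label{comp}
\|\nabla(u_{K'}-u_K)\|\le\|\nabla(v-u_K)\|.
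\end{equation}
Comparison with a fixed field gives
\begin{equation}\label{bd}
\|\nabla u_K\|+\|u_K-e\|_{L^{p_*}}\le C\quad\text{if }K\subset\overline Q.
\end{equation}
A solution $v$ of the homogeneous Stokes system in $B=B(x,r)$ is biharmonic, so
\begin{equation}\label{int}
|v(x)|\le Cr^{-\beta}\|v\|_{L^{p_*}(B)},\qquad \sup_{B(x,r/2)}|\nabla v|\le Cr^{-d/2}\|\nabla v\|_{L^2(B)}.
\end{equation}
We shall also use the classical local estimates up to a smooth no-slip boundary \cite[Chapter IV]{Galdi}.

The next lemma is Bogovski\u\i's theorem; see \cite[Theorem III.3.1]{Galdi}. It applies in particular to connected finite unions of bounded Lipschitz domains.

\begin{lemma}\label{Bog}
Let $D$ be a bounded connected union of $k$ open sets, each star-shaped with respect to a ball. For $g\in L^2(D)$ of mean zero there is $\xi\in H^1_0(D;\R^d)$ with $\dv\xi=g$ and $\|\nabla\xi\|\le C_D\|g\|_{L^2(D)}$. If $g$ has compact support in $D$, so has $\xi$. The constant is controlled by $d$, $k$, the diameter of $D$, and lower bounds for the radii of the balls and for the measures of the nonempty pairwise intersections of the sets.
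\end{lemma}

To \emph{cut off} a solenoidal field $w$ across a shell means to replace it by $\chi w-\xi$. Here $\chi$ is a cut-off function, and $\xi$ solves $\dv\xi=\nabla\chi\cdot w$ in the shell. We need a version that respects a cylinder.

\begin{lemma}\label{cut}
Let $0<\tau\le\frac12$, and let $w\in H^1(Q;\R^d)$ be solenoidal and vanish on $Z_\tau$. There is $\widetilde w\in V(Q)$ that vanishes on $Z_\tau$, equals $w$ in $\frac34Q$, and satisfies
\[
\|\widetilde w\|_{H^1(Q\setminus\frac34Q)}\le C\|w\|_{H^1(Q\setminus\frac34Q)}.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(Q)$ equal to $1$ on $\frac34Q$. The function $\nabla\chi\cdot w=\dv(\chi w)$ has mean zero and vanishes a.e.\ outside $D=Q\setminus(\frac34\overline Q\cup Z_\tau)$. This set is the connected union of the boxes $Q\cap\{\pm x_j>\frac34\}$ and $Q\cap\{\pm x_d>\frac34,\ \pm x_j>\tau\}$, $j<d$. Hence Lemma \ref{Bog} holds in $D$ with a constant independent of $\tau$. Put $\widetilde w=\chi w-\xi$.
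\end{proof}

\begin{lemma}\label{thin}
Let $\Gamma\subset\overline Q$ be a finite union of closed segments parallel to the axes. For small $t>0$ and $U\in\R^d$ there is $\Phi\in U+\H$ that vanishes on $\Gamma+t\overline Q$ and satisfies
\[
\|\nabla\Phi\|\le C_\Gamma\,\omega(t)|U|,
\]
where $\omega(t)=t^{1/2}$ if $d\ge4$ and $\omega(t)=|\ln t|^{-1/2}$ if $d=3$.
\end{lemma}

\begin{proof}
Let $\psi$ be a function of the $\ell^\infty$ distance to $\Gamma$, equal to $1$ up to distance $t$. If $d\ge4$, let it decrease linearly to $0$ at distance $2t$. If $d=3$, let it decrease logarithmically to $0$ at distance $\sqrt t$. Then $\|\nabla\psi\|\le C_\Gamma\omega(t)$. Put $\Phi=(1-\psi)U+\xi$, where $\dv\xi=\nabla\psi\cdot U$ in $D_t=2Q\setminus(\Gamma+t\overline Q)$.

The complement of a thickened segment is a union of $2d$ open half-spaces. So $D_t$ is a union of a fixed number of boxes. As $t\downarrow0$ they increase to boxes whose union is the connected set $2Q\setminus\Gamma$. Hence the constant of Lemma \ref{Bog} stays bounded for small $t$.
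\end{proof}

Finally we transport mass along curves, in the spirit of \cite{ADM}. Fix $\varphi\in C_0^\infty(B(0,1))$ with integral one. For $B=B(y,\rho)$ set $\varphi_B=\rho^{-d}\varphi((\cdot-y)/\rho)$. A \emph{tube} is a family of balls $B_t=B(y(t),\rho(t))$, $t_0\le t\le t_1$, where $y$ and $\rho>0$ are $1$-Lipschitz. Its \emph{cost} is $\int\rho^{-1-d/2}\,dt$.

\begin{lemma}\label{tube}
The field
\[
\xi(x)=\int_{t_0}^{t_1}\varphi_{B_t}(x)\Big(\dot y(t)+\dot\rho(t)\frac{x-y(t)}{\rho(t)}\Big)dt
\]
is smooth and compactly supported in $\bigcup_tB_t$. It satisfies $\dv\xi=\varphi_{B_{t_0}}-\varphi_{B_{t_1}}$, and $\|\nabla\xi\|$ is at most $C$ times the cost.
\end{lemma}

\begin{proof}
The divergence of the integrand is $-\partial_t\varphi_{B_t}$. Its gradient has $L^2$ norm at most $C\rho(t)^{-1-d/2}$.
\end{proof}

\section{Flow past a thin tree}\label{S3}

Let $m$ be a large integer. Divide $\frac12Q$ into $b=(2m)^d$ cubes $Q(z,s)$, where $s=1/(4m)$. All coordinates of the centers $z$ are odd multiples of $s$. Let $S$ consist of the vertical segments $\{z'\}\times[-\frac12,\frac12]$ and of finitely many segments, parallel to the axes and lying in the bottom face of $\frac12\overline Q$, that join their lower ends to $(0,-\frac12)$.

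Define $\theta_\pm$ by $b\,\theta_\pm^{d-2}=4^{\pm1}$. Since $\theta_+/s\to0$ as $m\to\infty$, we may assume
\begin{equation}\label{theta}
\theta_+\le s/4,\qquad 4\theta_+\le16^{-d}.
\end{equation}
Let $0<\tau<s/4$ and $n\ge1$. We use two choices of ratios $\theta_k$, $0\le k<n$, and thicknesses $\tau_k$, $0\le k\le n$.
\begin{itemize}
\item[] \emph{Case I} ($d\ge3$): $\theta_k=\theta_-$ and $\tau_k=\tau$.
\item[] \emph{Case II} ($d\ge4$, $n$ even): $\theta_k=\theta_+$ for $k<n/2$, $\theta_k=\theta_-$ for $k\ge n/2$, and $\tau_k=16^{k-n}\tau$.
\end{itemize}
Put $r_k=\theta_0\cdots\theta_{k-1}$ and $M_k=(b^kr_k^{d-2})^{1/2}$. Thus $M_k=2^{-k}$ in Case I, and $M_k=2^{\min(k,n-k)}$ in Case II.

We define compact sets $K_k\subset\overline Q$ and families $\F_k$ of $b^k$ disjoint \emph{cells} $Y=Q(x_Y,r_k)$. The \emph{unit coordinates} of a cell are those in which it becomes $Q$. In these coordinates $K_k$ will meet each $Y\in\F_k$ exactly in its \emph{stem} $Z_{\tau_k}\cap Q$.

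Start with $\F_0=\{Q\}$ and $K_0=Z_{\tau_0}\cap\overline Q$. To obtain $K_{k+1}$, add to $K_k$ the set
\[
S+\theta_k\tau_{k+1}\overline Q\subset\tfrac34Q
\]
in the unit coordinates of every $Y\in\F_k$. The children of $Y$ are the $b$ cubes $Q(z+t_ke_d,\theta_k)\subset Q(z,s)$. Here the \emph{shift} $t_k$ is a multiple of $2\theta_k$ in $[0,s/2]$. By \eqref{theta}, each child meets $K_{k+1}$ exactly in its own stem. Note that $K_{k+1}$ does not depend on $t_k$.

Let $G_k$ be the union of the cells in $\F_k$, and set
\[
[v]_k=\Big(\sum_{Y\in\F_k}r_k^{d-2}|v_Y|^2\Big)^{1/2},\quad u_k=u_{K_k},\quad \mu_k=[u_k]_k,\quad \gamma_k=\|\nabla u_k\|_{L^2(G_k)}.
\]
The goal of this section is to show that the flow is nearly uniform, and not too small, in the last cells.

\begin{thm}\label{tree}
Let $\kappa>0$ be small and $m$ be large, both depending only on $d$. Let $\tau$ be small, depending on $d$, $\kappa$ and $m$. Then for every $n$ the shifts can be chosen so that $\gamma_n\le2\kappa\mu_n$ and
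\[
\mu_n\ge\tfrac12\,4^{-n}\quad\text{in Case I},\qquad\quad \mu_n\ge\tfrac12,\quad[u_n-e]_n\le C\kappa\quad\text{in Case II}.
\]
\end{thm}

We begin with a trace inequality whose constant does not depend on $m$.

\begin{lemma}
For any choice of shifts and any $v\in H^1_{loc}$,
\begin{equation}\label{av}
\Big|[v]_{k+1}-\frac{M_{k+1}}{M_k}[v]_k\Big|\le C\|\nabla v\|_{L^2(G_k)}.
\end{equation}
Consequently, for $v\in\H$,
\begin{equation}\label{tr}
[v]_k\le C\max(1,M_k)\|\nabla v\|.
\end{equation}
\end{lemma}

\begin{proof}
Work in the unit coordinates of a cell, and let $g=v-v_Q$. For the child $Y'\subset Q(z,s)$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
\theta_k^{d-2}|g_{Y'}-g_{Q(z,s)}|^2\le C\int_{Q(z,s)}|\nabla v|^2.
\]
Since $|Q(z,s)|=1/b$, we also have
\[
\sum_z\theta_k^{d-2}|g_{Q(z,s)}|^2\le b\,\theta_k^{d-2}\int_Q|g|^2\le C\int_Q|\nabla v|^2.
\]
Hence $\sum_{Y'}\theta_k^{d-2}|v_{Y'}-v_Q|^2\le C\int_Q|\nabla v|^2$. Summing over the cells and using the triangle inequality, we get \eqref{av}.

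For $v\in\H$ we have $[v]_0\le C\|\nabla v\|$. So \eqref{av} yields $[v]_k\le C\|\nabla v\|\,M_k\sum_{j\le k}M_j^{-1}$, which implies \eqref{tr} in both cases.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tree}]
Let $\Gamma=L\cup S$ and $\kappa_k=C_\Gamma\omega(\tau_k)$. For small $\tau$ we have $\kappa_k\le\kappa$ in Case I and $\kappa_k\le4^{k-n}\kappa$ in Case II. By Lemma \ref{thin}, $\gamma_0\le\|\nabla u_0\|\le\kappa_0$. Hence $\mu_0\ge1-C\kappa\ge\frac12$.

Suppose $\F_k$ has been chosen. In the unit coordinates of $Y\in\F_k$, take $\Phi$ from Lemma \ref{thin} with $U=(u_k)_Y$ and $t=\tau_k\ge\theta_k\tau_{k+1}$. The field $w=\Phi-u_k$ vanishes on the stem, and
\[
\|w\|_{H^1(Q)}\le C\big(\|\nabla u_k\|_{L^2(Q)}+\kappa_k|U|\big).
\]
Add the field $\widetilde w$ of Lemma \ref{cut} to $u_k$ in every cell. The result is admissible for $K_{k+1}$. By \eqref{comp},
\begin{equation}\label{r1}
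\delta_k:=\|\nabla(u_{k+1}-u_k)\|\le C(\gamma_k+\kappa_k\mu_k).
\end{equation}
There are at least $s/(4\theta_k)$ possible shifts, and they give disjoint sets $G_{k+1}\subset G_k$. We choose the one that minimizes $\gamma_{k+1}$. Then
\begin{equation}\label{r2}
\gamma_{k+1}\le(4\theta_k/s)^{1/2}(\gamma_k+\delta_k)\le q\,(\gamma_k+\kappa_k\mu_k),
\end{equation}
where $q=C(\theta_+/s)^{1/2}$ tends to $0$ as $m\to\infty$.

In Case I we have $\gamma_0\le2\kappa\mu_0$. Suppose that $\gamma_k\le2\kappa\mu_k$. By \eqref{av}, \eqref{tr} and \eqref{r1},
\[
\mu_{k+1}\ge\tfrac12[u_{k+1}]_k-C(\gamma_k+\delta_k)\ge\tfrac12\mu_k-C(\gamma_k+\delta_k)\ge\tfrac14\mu_k
\]
if $\kappa$ is small. If $q\le\frac16$, then \eqref{r2} gives $\gamma_{k+1}\le3q\kappa\mu_k\le2\kappa\mu_{k+1}$. This closes the induction.

In Case II, \eqref{bd} and \eqref{tr} give $\mu_k\le CM_k\le C2^{n-k}$. Hence $\kappa_k\mu_k\le C\kappa2^{k-n}$. For small $q$, \eqref{r2} gives $\gamma_k\le\kappa2^{k-n}$ by induction. Summing \eqref{r1}, we find $\|\nabla u_n\|\le C\kappa$. Since $M_n=1$, we have $[e]_n=1$, and $[u_n-e]_n\le C\kappa$ by \eqref{tr}. Thus $\mu_n\ge\frac12$ and $\gamma_n\le\kappa\le2\kappa\mu_n$.
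\end{proof}

\section{Stagnation pressures}\label{S4}

Let $0<\sigma<\frac14$ and $\tau<\sigma$. Take the tree of Theorem \ref{tree} with $\kappa=\sigma^{d-2}$. Write $r=r_n$ and $\ell=\sigma r$, and set
\[
K=K_n\cup\bigcup_{Y\in\F_n}\overline{B(x_Y,\ell)},\qquad u=u_K.
\]
The set $2Q\setminus K$ is a finite union of Lipschitz domains. Indeed, away from the spheres it is a union of boxes. In the unit coordinates of $Y\in\F_n$ it is the union of the sets $\{x\in Q:\pm x_j>\tau,\ |x|>\sigma\}$, $j<d$.

Consider the divergence on the fields in $H_0^1(2Q;\R^d)$ that vanish on $K$. By Lemma \ref{Bog} its range has finite codimension in $L^2(2Q\setminus K)$, and so is closed. By \eqref{orth} there is therefore $\pi\in L^2(2Q\setminus K)$ with
\begin{equation}\label{press}
\int\nabla u:\nabla\phi=\int_{2Q\setminus K}\pi\dv\phi\quad\text{for all }\phi\in H^1_0(2Q;\R^d)\text{ vanishing on }K.
\end{equation}
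In $B(e_d,\tau_0)$ the set $K$ coincides with $\{x_d\le1\}$. We normalize $\pi(e_d)=0$. Then \eqref{bd} and boundary regularity give
\begin{equation}\label{root}
|\nabla u|+|\pi|\le C\tau_0^{-d/2}\quad\text{in }B(e_d,\tau_0/2)\cap\{x_d\ge1\}.
\end{equation}

From now on $C_*,c_*$ denote positive constants that may depend on all parameters of the construction except $n$. Put $E_n=16^{-n}/n$ in Case I and $E_n=1$ in Case II.

\begin{thm}\label{pitot}
Given $0<\e_0\le\frac12$, there are $\alpha,\sigma\in(0,\frac14)$, depending only on $d$ and $\e_0$, with the following property. Let $m$ be large, and let $\tau$ be small depending on $d$, $\e_0$ and $m$. Then for each $n$ there exist a family $I\subset\F_n$ of $N$ cells, points $y_Y\in\partial B(x_Y,\ell)$ for $Y\in I$, and $P\in\R$, such that $B(y_Y,\alpha\ell/2)$ does not meet $K_n$,
\begin{equation}\label{P1}
|\nabla u|+|\pi-P|\le3\e_0|P|\quad\text{on }\partial K\cap B(y_Y,\alpha\ell/2),
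\end{equation}
and
\begin{equation}\label{P2}
NP^2r^d\ge c_*E_n.
\end{equation}
\end{thm}

We compare $u$ with the flow past the unit sphere. For $|x|\ge1$ it is given by
\[
\Psi_U=U-\frac{d}{2(d-1)}\Big(\frac U{|x|^{d-2}}+(d-2)\frac{(U\cdot x)x}{|x|^d}\Big)-\frac{d-2}{2(d-1)}\nabla\frac{U\cdot x}{|x|^d},\qquad \Pi_U=-c_d\frac{U\cdot x}{|x|^d},
\]
where $c_d=d(d-2)/(d-1)>1$. We extend $\Psi_U$ by zero. On the sphere,
\begin{equation}\label{sph}
\Psi_U=0,\qquad\partial_\nu\Psi_U=c_d\big(U-(U\cdot x)x\big),\qquad\Pi_U=-c_d\,U\cdot x.
\end{equation}
For $Y\in\F_n$ let $U_Y=(u_n)_Y$ and $\Psi_Y(x)=\Psi_{U_Y}((x-x_Y)/\ell)$.

\begin{lemma}\label{approx}
If $\tau$ is small, then
\[
\sum_{Y\in\F_n}\|\nabla(u-\Psi_Y)\|^2_{L^2(Q(x_Y,3r/4))}\le C\kappa^2\mu_n^2.
\]
\end{lemma}

\begin{proof}
Use the unit coordinates of $Y$, and write $U=U_Y$ and $\Psi=\Psi_U(\cdot/\sigma)$. We claim that for small $\tau$ there is a solenoidal $\Phi$, vanishing on $B(0,\sigma)$ and on $Z_\tau\cap Q$, such that
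\[
\|\Phi-\Psi\|_{H^1(Q)}\le\kappa|U|.
\]
By linearity it suffices to approximate $\Psi$ for each of the vectors $U=e_j$. First replace $\Psi$ by $\Psi'=\Psi(\cdot/(1+\eta))$ with $\eta>0$ small. Then $\Psi'$ vanishes near $\overline{B(0,\sigma)}$. Let $\psi$ be the function in the proof of Lemma \ref{thin} for $\Gamma=L$. As $t\to0$, $\psi\Psi'\to0$ in $H^1$. Moreover, $\nabla\psi\cdot\Psi'$ has mean zero and compact support in the fixed domain $2Q\setminus(L\cup\overline{B(0,\sigma)})$. Lemma \ref{Bog} gives a small correction $\xi$ with compact support in that domain. The solenoidal field $(1-\psi)\Psi'+\xi$ vanishes on the ball and near $L$. This proves the claim.

Let $w=\Phi-u_n$, let $\widetilde w$ be given by Lemma \ref{cut}, and put $X=\kappa|U|+\|\nabla u_n\|_{L^2(Q)}$. For $|x|\ge\frac12$, the quantities $\Psi-U$, $\nabla\Psi$ and the pressure of $\Psi$ are bounded by $C\sigma^{d-2}|U|=C\kappa|U|$. Therefore
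\[
\|\nabla\widetilde w\|_{L^2(Q\setminus\frac34Q)}+\|\nabla(\widetilde w-\Psi)\|_{L^2(\frac34Q)}\le CX.
\]
Let $\phi\in\H(K)$. Integration by parts reduces $\int_{\frac34Q}\nabla\Psi:\nabla\phi$ to an integral over $\partial(\frac34Q)$, of size at most $C\kappa|U|\|\phi\|_{H^1(Q)}$. Thus
\[
\Big|\int_Q\nabla\widetilde w:\nabla\phi\Big|\le CX\big(\|\nabla\phi\|_{L^2(Q)}+|\phi_Q|\big).
\]

Return to the original coordinates, and let $v=u_n+\sum_Y\widetilde w_Y$. This field is admissible for $K$. Take $\phi=u-v$ and use \eqref{orth} for both $u$ and $u_n$. By \eqref{tr} and Theorem \ref{tree},
\[
\|\nabla\phi\|^2=-\sum_Y\int\nabla\widetilde w_Y:\nabla\phi\le C(\kappa\mu_n+\gamma_n)\big(\|\nabla\phi\|+[\phi]_n\big)\le C\kappa\mu_n\|\nabla\phi\|.
\]
In the middle part of each cell $u-\Psi=\phi+(\Phi-\Psi)$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{pitot}]
Let $C$ be the constant in Lemma \ref{approx}. Call $Y$ \emph{good} if $U_Y\ne0$ and its term in that lemma is at most $2C\kappa^2r^{d-2}|U_Y|^2$. Then
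\begin{equation}\label{good}
\sum_{Y\text{ good}}r^{d-2}|U_Y|^2\ge\tfrac12\mu_n^2.
\end{equation}

Fix a good cell and write $U=U_Y$. Rescale so that $B(x_Y,\ell)$ becomes the unit ball; the pressure becomes $\ell\pi$. Then
\[
\|\nabla(u-\Psi_U)\|_{L^2(B(0,2))}\le C\kappa\sigma^{-\beta}|U|=C\sigma^\beta|U|.
\]
For small $\tau$ the stem lies in $\{|x'|<\alpha/4\}$. So $u-\Psi_U$ solves the Stokes system in $\{1<|x|<2,\ |x'|>\alpha/4\}$ and vanishes on the unit sphere. This domain is Lipschitz, and it is connected because $d\ge3$. By Lemma \ref{Bog} and boundary regularity there is a constant $\pi_Y$ such that
\[
|\nabla(u-\Psi_U)|+|\ell\pi-\Pi_U-\pi_Y|\le C_\alpha\sigma^\beta|U|\quad\text{on }\{|x|=1,\ |x'|\ge\alpha/2\}.
\]
Choose a unit vector $y$ with $|y'|\ge\alpha$ and $|y-U/|U||\le2\alpha$. By \eqref{sph}, on the part of the sphere in $B(\pm y,\alpha/2)$,
\[
|\nabla u|+\big|\ell\pi-(\pi_Y\mp c_d|U|)\big|\le(C\alpha+C_\alpha\sigma^\beta)|U|\le\e_0|U|,
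\]
if first $\alpha$ and then $\sigma$ is small. One of the two numbers $\pi_Y\mp c_d|U|$ has modulus at least $|U|$. Call it $\ell P_Y$, and let $y_Y$ be the corresponding point. In the original coordinates,
\begin{equation}\label{PY}
|P_Y|\ge|U_Y|/r,\qquad|\nabla u|+|\pi-P_Y|\le\e_0|P_Y|\quad\text{on }\partial K\cap B(y_Y,\alpha\ell/2).
\end{equation}

Next we find $t>0$ and $N_0$ good cells with $|P_Y|\ge t$ and $N_0t^2r^d\ge c_*E_n$. In Case I, arrange the numbers $|P_Y|$ in decreasing order $t_1\ge t_2\ge\cdots$. By \eqref{good} and \eqref{PY},
\[
\tfrac12\mu_n^2\le r^d\sum_jt_j^2\le(1+n\ln b)\,r^d\max_j jt_j^2,
\]
and we take $N_0=j$ and $t=t_j$ for the maximizing index.

In Case II, the cells with $|U_Y-e|>\frac12$ contribute at most $9[u_n-e]_n^2\le C\kappa^2$ to \eqref{good}. Each of the other good cells contributes at most $\frac94r^{d-2}$ and has $|P_Y|\ge1/(2r)$. For small $\kappa$ there are at least $c\,r^{2-d}$ of them, and we take $t=1/(2r)$.

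Finally, sort these $N_0$ cells by the sign of $P_Y$ and by the integer $j\ge0$ with $(1+\e_0)^j\le|P_Y|/t<(1+\e_0)^{j+1}$. Since $\sum_j(1+\e_0)^{-2j}<\infty$, some class $I$ has $N\ge c_*(1+\e_0)^{-2j}N_0$ members. Put $P=\pm(1+\e_0)^jt$, with the sign of this class. Then \eqref{P2} holds, and \eqref{P1} follows from \eqref{PY}.
\end{proof}

\section{Opening the channels}\label{S5}

In this section we prove Theorem \ref{T3}. We keep the notation of Theorem \ref{pitot}. The parameters are chosen in the order $\e_0,\alpha,\sigma,m,\tau,\zeta,n$, where $0<\zeta\le\alpha\sigma/4$ is new. Set
\[
h=\zeta r,\qquad a=N^{1/d}h.
\]
The \emph{windows} are $W_Y=\partial K\cap\overline{B(y_Y,h)}$ for $Y\in I$, and the \emph{outlet} is $W_0=\partial K\cap\overline{B(e_d,a)}$. We write $B(y_i,h_i)$, $i\in I\cup\{0\}$, for the balls that define them.

Since $b\,\theta_k^d\le4\theta_+^2$, we have $a^d\le b^nr^d\le(2\theta_+)^{2n}$. Together with \eqref{P2}, this gives
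\begin{equation}\label{size}
a\le(2\theta_+)^{2n/d},\qquad|P|\ge c_*E_n^{1/2}a^{-d/2}\ge c_*E_n^{1/2}(2\theta_+)^{-n}.
\end{equation}
Recall that $\tau_0\ge16^{-n}\tau$. By \eqref{theta},
\begin{equation}\label{lim}
a/\tau_0\to0\quad\text{and}\quad\tau_0^{-d/2}/|P|\to0\quad\text{as }n\to\infty.
\end{equation}
We always take $n$ large. Let $\nu$ be the outward normal of $K$, and let $J(v)=\int_{W_0}v\cdot\nu$ be the flux through the outlet.

\begin{lemma}\label{circuit}
If $\zeta$ is small, independently of $n$, there is a solenoidal $z\in C_0^\infty(\R^d;\R^d)$ such that
\[
\supp z\cap\partial K\subset\bigcup_iB(y_i,h_i),\qquad J(z)=1,\qquad\|\nabla z\|\le C_1a^{-d/2},
\]
where $C_1$ depends only on $d$.
\end{lemma}

\begin{proof}
For each $Y\in I$ we build a closed tube. It leaves $K$ through the outlet, runs outside $K$ to $W_Y$, enters there, and returns inside $K$.

\emph{Crossings.} At $y_i$ use the balls with center $y_i+t\nu(y_i)$ and radius $\frac14\max(2|t|,h_i)$. Here $|t|\le\alpha\ell/4$ for a window and $|t|\le\tau_0/2$ for the outlet. These balls meet $\partial K$ only within $B(y_i,h_i)$, and the cost is at most $Ch_i^{-d/2}$.

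\emph{Connections.} In the unit coordinates of a cell of generation $k$, call $B(0,\tau_k/2)$ its \emph{inner ball} and $B(\frac78e_1,\frac1{16})$ its \emph{outer ball}. The first lies in the interior of $K$, and the second lies outside $K$.

The inner ball of a cell is joined to that of any child along $L\cup S$, by a tube of radius at least $\theta_k\tau_{k+1}/2$ in the interior of $K$.

The outer balls are joined outside $K$ as follows. In the parent cell, $K$ is contained in the union of the stem, the thickened $S$, and the closed children shrunk by the factor $\frac34$. Start from the outer ball of the child and keep its radius. Move in the direction $e_1$ to horizontal distance $s/2$ from the axis of the child, and then move vertically to the height $\frac78$. Continue in $Q\setminus\frac34\overline Q$, around the stem, to the outer ball of the parent.

Both tubes stay in the parent cell. In the original coordinates they cost at most $C_*\tau_k^{-d}r_k^{-d/2}$. In the same way, the two ends of the crossing at $y_Y$ are joined within $Y$ to the inner and outer balls of $Y$, at cost $C_*r^{-d/2}$. The two ends of the crossing at $e_d$ are joined to the inner and outer balls of $Q$, at cost $C_*\tau_0^{-d}$. We count these connections with the generations $n$ and $0$, respectively.

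Let $z$ be the average over $Y\in I$ of the fields of these closed tubes. By Lemma \ref{tube} it is solenoidal. The divergence theorem, applied to the crossing at $e_d$, gives $J(z)=1$. The crossings at the windows have disjoint supports. So all crossings together contribute at most $Ca^{-d/2}+C(Nh^d)^{-1/2}=2Ca^{-d/2}$ to $\|\nabla z\|$.

A cell of generation $k$ contains at most $b^{n-k}$ cells of $I$, and different cells of one generation are disjoint. Hence the connections of generation $k$ contribute at most
\[
\frac{C_*}{N}(Nb^{n-k})^{1/2}\tau_k^{-d}r_k^{-d/2}\le C_*(Nr^d)^{-1/2}(2\theta_+16^d)^{n-k}\le C_*\zeta^{d/2}a^{-d/2}2^{k-n}.
\]
Here $C_*$ does not depend on $\zeta$. Sum over $k$ and choose $\zeta$ so that $C_*\zeta^{d/2}\le1$.
\end{proof}

We now hollow out $K$. Let
\[
O=\mathrm{int}\,K\setminus\Big(\supp z\cup\bigcup_i\overline{B(y_i,h_i)}\Big),\qquad w=u_O-u.
\]
Both $w$ and $z$ belong to $\H(O)$. A field $v\in\H(O)$ vanishes in $K$ near each point of $\partial K$ outside $\bigcup_iW_i$. In particular its trace is zero on $\partial K\cap B(y_i,2h_i)\setminus W_i$. The trace and Poincar\'e inequalities therefore give
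\begin{equation}\label{win}
\int_{W_i}|v|\le Ch_i^{d/2}\|\nabla v\|_{L^2(B(y_i,2h_i))},\qquad\|v\|_{L^2(B(y_i,2h_i))}\le Ch_i\|\nabla v\|.
\end{equation}

\begin{lemma}\label{work}
For $n$ large and $v\in\H(O)$,
\[
\Big|\int\nabla w:\nabla v-PJ(v)\Big|\le C_2\e_0|P|a^{d/2}\|\nabla v\|,
\]
where $C_2$ depends only on $d$.
\end{lemma}

\begin{proof}
By \eqref{orth}, $\int\nabla w:\nabla v=-\int\nabla u:\nabla v$. To compute this integral we may cut off $v$ across $2Q\setminus\frac32\overline Q$, since this changes $v$ by an element of $\H(K)$.

Take $\chi_i\in C_0^\infty(B(y_i,2h_i))$ equal to $1$ near $\overline{B(y_i,h_i)}$. The supports are disjoint. The field $(1-\sum_i\chi_i)v$ vanishes in $K$ near $\partial K$. So its product with the indicator function of $2Q\setminus K$ may be used in \eqref{press}, and the divergence of this product has integral zero. On the supports of the $\chi_i$ the boundary is smooth, and we integrate by parts. This gives
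\[
\int\nabla u:\nabla v=\sum_i\int_{W_i}(\pi\nu-\partial_\nu u)\cdot v,\qquad\sum_{Y\in I}\int_{W_Y}v\cdot\nu=-J(v).
\]
Use \eqref{P1} on the windows, and \eqref{root} and \eqref{lim} on the outlet. The quantity to be estimated is then at most $C\e_0|P|\sum_i\int_{W_i}|v|$. Now apply \eqref{win} and the Cauchy inequality, noting that $\sum_ih_i^d=2a^d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Fix $\e_0\le\frac12$ with $4C_1C_2\e_0\le1$. Taking $v=z$ in Lemma \ref{work}, we get
\begin{equation}\label{f1}
|P|a^{d/2}\le2C_1\|\nabla w\|.
\end{equation}
Taking $v=w$ and using \eqref{f1}, we get $\|\nabla w\|^2\le|P||J(w)|+\frac12\|\nabla w\|^2$. Hence, by \eqref{f1} again,
\begin{equation}\label{f2}
|J(w)|\ge\frac{\|\nabla w\|^2}{2|P|}\ge\frac{a^{d/2}}{4C_1}\|\nabla w\|.
\end{equation}

Let $B^+=B(e_d,2a)\cap\{x_d>1\}$. We may take $|\nabla\chi_0|\le C/a$. Since $J(w)=-\int_{B^+}w\cdot\nabla\chi_0$, it follows from \eqref{f2} that
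\[
\int_{B^+}|w|\ge c\,a^{1+d/2}\|\nabla w\|.
\]
By \eqref{win}, the layer $B^+\cap\{x_d<1+\eta a\}$ contributes at most $C\eta^{1/2}a^{1+d/2}\|\nabla w\|$ to this integral. So for a small $\eta=\eta(d)$ there is a point $x_0\in B^+$, at distance at least $\eta a$ from $\overline Q$, with
\[
|w(x_0)|\ge c\,a^{-\beta}\|\nabla w\|\ge c|P|a.
\]
By \eqref{root} and \eqref{lim}, $|u(x_0)|\le Ca\tau_0^{-d/2}=o(|P|a)$. Hence \eqref{size} gives
\begin{equation}\label{amp}
|u_O(x_0)|\ge c_*E_n^{1/2}a^{-\beta}\quad\text{for large }n.
\end{equation}

It remains to replace $O$ by balls. Let $K^\e$ be the union of those closed balls of radius $\e/4$, with centers in $\e\mathbb Z^d$, that lie in $O$. Then $\|\nabla u_{K^\e}\|\le\|\nabla u_O\|$. As $\e\to0$, the indicator functions of $K^\e$ converge weakly to a positive multiple of the indicator function of $O$. Every weak limit of $u_{K^\e}$ is a strong limit in $L^2_{loc}$, and so is admissible for $O$. By minimality it equals $u_O$. By \eqref{int}, $u_{K^\e}(x_0)\to u_O(x_0)$. Thus \eqref{amp} holds for $K^\e$, with a smaller $c_*$.

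Dilate by the factor $1/(2\sqrt d)$, so that $K^\e$ and $B(x_0,\eta a)$ lie in $B(0,1)$. In Case II we have $E_n=1$, and all parameters depend only on $d$. This proves the assertion for $d\ge4$. In Case I, take $m$ so large that also $(2\theta_+)^{2\delta/d}\le\frac18$. Then $a^\delta\le8^{-n}$ by \eqref{size}, whereas $E_n^{1/2}=4^{-n}n^{-1/2}$. So \eqref{m3} holds for all large $n$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S6}

Fix $\Omega_0$, $F$ and $G$ as in Theorem \ref{T1}. Let $\Omega$ be $\Omega_0$ with finitely many disjoint closed balls removed from $G$, and let $u$ be the solution in $\Omega$. We say that $B(x,R)\subset\Omega\cap G$ is \emph{calm} for $u$ if
\[
u(x)\ne0\quad\text{and}\quad|\nabla u|\le|u(x)|/R\quad\text{in }B(x,R).
\]

\begin{lemma}\label{step}
The following holds for each sufficiently small $c_0>0$, depending only on $d$. Let $K$, $x_*$ and $a$ be as in Theorem \ref{T3}, with $|u_K(x_*)|\ge\lambda a^{-\beta}$ for some $0<\lambda\le1$. Let $B(x,R)$ be calm for $u$. Then a similar copy of $K$ can be removed from $B(x,c_0R)$ so that the new solution $\widehat u$ has a calm ball $B(\widehat x,\widehat R)\subset B(x,c_0R)$ with
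\begin{equation}\label{gain}
|\widehat u(\widehat x)|\ge\tfrac12\lambda a^{-\beta}|u(x)|,\qquad\widehat R=c_0^2\lambda^3aR.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=c_0\lambda^2$. After a similarity and multiplication by a constant, we may assume $x=0$, $R=1/\eta$ and $u(0)=e$. Then $|\nabla u|\le\eta$ in $B(0,1/\eta)$. Let $\widehat u$ be the solution in $\widehat\Omega=\Omega\setminus K$.

The field $w=u_K-e$ solves the Stokes system for $|y|>1$. By \eqref{bd} and the representation by the fundamental solution \cite[Section V.3]{Galdi},
\[
|w(y)|+|y||\nabla w(y)|\le C|y|^{2-d}\quad\text{for }|y|\ge2.
\]
Cutting off $w$, we obtain $\widetilde w\in V(B(0,1/\eta))$, equal to $w$ in $B(0,1/(2\eta))$, with $\|\nabla(\widetilde w-w)\|\le C\eta^\beta\le C\eta^{1/2}$. Cutting off $u-e$, we obtain $g\in V(B(0,2))$, equal to $u-e$ in $B(0,1)$, with $\|\nabla g\|\le C\eta$.

Then $\phi=\widehat u-(u-g+\widetilde w)$ belongs to $V(\widehat\Omega)$. Both $\nabla(\widehat u-u)$ and $\nabla w$ are orthogonal to $\nabla\phi$. Hence $\|\nabla\phi\|\le\|\nabla(g-\widetilde w+w)\|$, and so
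\begin{equation}\label{err}
\|\nabla(\widehat u-u-w)\|\le C\eta^{1/2}.
\end{equation}
Apply Sobolev's inequality and \eqref{int} in $B(x_*,a)$. For small $c_0$,
\[
|\widehat u(x_*)-u_K(x_*)|\le\eta+C\eta^{1/2}a^{-\beta}\le\tfrac12\lambda a^{-\beta}.
\]
By \eqref{err} we also have $\|\nabla\widehat u\|_{L^2(B(0,1))}\le C$. Therefore
\[
|\nabla\widehat u|\le Ca^{-d/2}\le C|\widehat u(x_*)|/(\lambda a)\quad\text{in }B(x_*,a/2).
\]
So $B(x_*,c_0\lambda a)$ is calm. Undoing the scaling gives \eqref{gain}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The solution $u_0$ is smooth in $G$ and does not vanish identically there, so it has a calm ball $B(x_0,R_0)$. Apply Lemma \ref{step} repeatedly, with parameters $a_k$ and $\lambda_k$ to be chosen. We obtain domains $\Omega_k$, solutions $u_k$, and nested calm balls $B(x_k,R_k)$. With $U_k=|u_k(x_k)|$,
\begin{equation}\label{it}
U_{k+1}\ge\tfrac12\lambda_ka_k^{-\beta}U_k,\qquad R_{k+1}=c_0^2\lambda_k^3a_kR_k.
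\end{equation}
The calm balls shrink to a point $x_\infty$. The holes are disjoint and accumulate only at $x_\infty$. Let $\Omega=\bigcap_k\Omega_k\setminus\{x_\infty\}$, and let $u$ be the solution in $\Omega$.

We first compare $u$ with $u_k$. The set $\Omega_k\setminus\Omega$ is a compact subset of $B(x_k,c_0R_k)$. Cutting off $u_k$, we get $g\in V(B(x_k,2c_0R_k))$, equal to $u_k$ in $B(x_k,c_0R_k)$, with $\|\nabla g\|\le CU_k(c_0R_k)^\beta$. Now $u_k-g\in V(\Omega)$, and $u$ is the orthogonal projection of $u_k$ onto $V(\Omega)$. Hence
\[
\|u-u_k\|_{L^{p_*}}\le C\|\nabla g\|\le CU_k(c_0R_k)^\beta.
\]
Since $\beta p_*=d$, the set where $|u-u_k|>U_k/4$ has measure at most $Cc_0^dR_k^d$. On the other hand, $|u_k|\ge U_k/2$ in $B(x_k,R_k/2)$. For small $c_0$ we conclude that
\begin{equation}\label{level}
\big|\{y\in B(x_k,R_k):|u(y)|\ge U_k/4\}\big|\ge cR_k^d.
\end{equation}

To prove \eqref{m1}, let $p_k=p_*+1/(k+1)$. Choose $\delta_k>0$ with
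\[
p_k(\beta-\delta_k)>d(1+3\delta_k),
\]
and use \eqref{m3} with $\lambda_k=a_k^{\delta_k}$. By \eqref{it} we can take $a_k$ so small that
\begin{equation}\label{choice}
U_{k+1}\ge k+1,\qquad U_{k+1}^{p_k}R_{k+1}^d\ge1.
\end{equation}
For each $p>p_*$ it follows that $U_k^pR_k^d\to\infty$. By \eqref{level}, $u\notin L^p(\Omega)$.

If $d\ge4$, we may take $\lambda_k$ equal to a constant depending only on $d$. Then \eqref{it} gives
\[
U_{k+1}^{p_*}R_{k+1}^d\ge c\,U_k^{p_*}R_k^d,
\]
however small $a_k$ is, while $U_{k+1}\to\infty$ as $a_k\to0$. So we can choose $a_k$ such that $\Theta(U_{k+1}/4)R_{k+1}^d\ge k$, in addition to \eqref{choice}. Now \eqref{m2} follows from \eqref{level}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The constants are finite in the stated ranges by \eqref{energy} and H\"older's inequality.

For the converse, take the example that follows Theorem \ref{T1}, and the domains $\Omega_k$ from the proof above. Each has finitely many holes. Since $|u_k|\ge U_k/2$ in $B(x_k,R_k/2)$, \eqref{choice} shows that $\|u_k\|_{L^p}\to\infty$ for every $p>p_*$. By Sobolev's inequality, $\|\nabla u_k\|_{L^p}\to\infty$ for every $p>2$. The force $F$ can also be written as $\dv f$ with $f$ smooth in $\overline{B(0,1)}$. Hence
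\[
C_p=D_p=\infty\quad\text{for }p>p_*,\qquad A_p=B_p=\infty\quad\text{for }p>2.
\]
The solution operator is symmetric, so $A_p=A_{p'}$, $B_p=C_{p'}$ and $D_p=D_{p'}$. These identities give the remaining cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. 206 (2006), 373--401.

\bibitem{Allaire} G. Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes. I}, Arch. Rational Mech. Anal. 113 (1990), 209--259.

\bibitem{CL} J. Choi and K.-A. Lee, \emph{The Green function for the Stokes system with measurable coefficients}, arXiv:1503.07290.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Li} H. Li, \emph{Counterexamples for polyharmonic Dirichlet problems and $m$-harmonic capacity}, arXiv:2611.39554.

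\bibitem{LM} G. Luo and V. Maz'ya, \emph{Wiener type regularity of a boundary point for the 3D Lam\'e system}, arXiv:0901.3186.

\bibitem{Masmoudi} N. Masmoudi, \emph{Some uniform elliptic estimates in a porous medium}, C. R. Math. Acad. Sci. Paris 339 (2004), 849--854.

\bibitem{MM} S. Mayboroda and V. Maz'ya, \emph{Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation}, Invent. Math. 175 (2009), 287--334.

\bibitem{Mazya-S} V. Maz'ya, \emph{Topics on Wiener regularity for elliptic equations and systems}, Mem. Differ. Equ. Math. Phys. 64 (2015), 1--121.

\bibitem{Mazya-P} V. Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory 90 (2018).

\bibitem{RS} R. Righi and Z. Shen, \emph{Dirichlet problems in perforated domains}, arXiv:2402.13021.

\bibitem{Shen-95} Z. Shen, \emph{A note on the Dirichlet problem for the Stokes system in Lipschitz domains}, Proc. Amer. Math. Soc. 123 (1995), 801--811.

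\bibitem{Shen-D} Z. Shen, \emph{Compactness and large-scale regularity for Darcy's law}, arXiv:2104.05074.

\bibitem{Shen-U} Z. Shen, \emph{Uniform estimates for Dirichlet problems in perforated domains}, preprint, 2022.

\bibitem{SW} Z. Shen and J. Wallace, \emph{Uniform $W^{1,p}$ estimates and large-scale regularity for Dirichlet problems in perforated domains}, J. Funct. Anal. 285 (2023).

\end{thebibliography}

\end{document}
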